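# COULOMB-INDUCED CURRENT ECHOES AND ECHO DEPHASING IN DISORDERED SEMICONDUCTOR NANOWIRES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intraband current echo of a disordered two-band wire is derived in the presence of the many-particle Coulomb interaction. The result is exact in the limit of weak coupling $V_0$ at fixed $V_0\tau$, where $\tau$ is the pulse delay. It holds for an infinite wire at any disorder strength and any excitation density. For unequal masses each band can show an echo at only four times. Two of them belong to the noninteracting theory and are not shifted. The other two are created by the interaction and are shown to occur. For a full-gap second pulse the echo is obtained explicitly and is shown to decay on the time scale $1/V_0$.

## 1 Introduction

A current that has decayed by elastic scattering can be brought back by a second pulse, applied after a delay $\tau$. Varga et al. [1,2] found that in a semiconductor with correlated disorder this echo splits into an electron and a hole part, at the times
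$$T_e=\tau+\frac{J^h}{J^e}\tau,\qquad T_h=\tau+\frac{J^e}{J^h}\tau, \tag{1}$$
where $J^e$ and $J^h$ are the hopping amplitudes. These times come from the noninteracting theory. The effect of the many-particle interaction was left open in Ref. [1].

Here we solve the interacting problem for $J^e\ne J^h$ in the limit of weak coupling $V_0$ with $V_0\tau$ held fixed, so that the Coulomb phases are of order one. Let $r=J^h/J^e$ for the conduction band and $r=J^e/J^h$ for the valence band. We first prove that, for arbitrary pulses, the current in that band can have an echo only at
$$t=(1+\kappa)\tau,\qquad \kappa\in\{\,r,\ 1,\ 1+r,\ |1-r|\,\}. \tag{2}$$
We then obtain the amplitude of the echo (1) as a function of $V_0\tau$ and prove that it decays to zero. Finally we show that the last two echoes in (2), which the noninteracting theory does not have, do occur.

## 2 The model and the equations of motion

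We take the model of Ref. [1] on an infinite chain, with $\hbar$, the charge and the lattice constant equal to one:
$$H=H_0+H_I(t)+V_0H_C,\qquad H_0=\sum_{\sigma=c,v}\sum_{xy}\big(E^0_\sigma\delta_{xy}+J_\sigma h_{xy}\big)a^\dagger_{x\sigma}a_{y\sigma}. \tag{3}$$
Here $J_c=J^e>0$, $J_v=-J^h<0$ and $J^e\neq J^h$. The band other than $\sigma$ is called $\bar\sigma$, so that $J_{\bar\sigma}=-rJ_\sigma$. Both bands contain the same Anderson operator
$$(h\phi)(x)=w_x\phi(x)-\phi(x+1)-\phi(x-1).$$
The $w_x$ are independent and have a common bounded density of compact support. This includes the correlated disorder used for the echo in Ref. [1]. The disorder average is denoted by $\mathbb E$.

With $\rho_x=n_{xc}+n_{xv}-1$, the coupling to the field and the Coulomb interaction are
$$H_I=\sum_x\big[\mathcal F(t)\,x\rho_x+\Omega(t)(a^\dagger_{xc}a_{xv}+a^\dagger_{xv}a_{xc})\big],\qquad H_C=\frac12\sum_{xy}V^N_{xy}\rho_x\rho_y. \tag{4}$$
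We put $V(x)=1/(|x|+a_0)$ with $a_0>0$, and $V^N_{xy}=\chi(x/N)V(x-y)\chi(y/N)$. The cutoff $0\le\chi\le1$ is Lipschitz, has compact support and equals one near the origin. It is removed by letting $N\to\infty$.

Initially the valence band is full and the conduction band is empty. The two pulses have fixed shapes and are confined to $|t|<t_0$ and $|t-\tau|<t_0$. The functions $\mathcal F$ and $\Omega$ are integrable, apart from finitely many delta functions. The laser field of Ref. [1] is the case $\mathcal F\propto\Omega$. We also use two idealizations. A *full-gap pulse* has $\mathcal F=0$. A *voltage kick* has $\Omega=0$ and $\mathcal F=q\delta(t)$, and acts as $e^{-iqX}$, where $X$ is the position operator.

Observables are norm limits of polynomials in the bilinears $a^\dagger a$. The Coulomb term in their equation of motion is given by
$$[H_C,a^\dagger_{x\sigma}a_{y\sigma'}]=a^\dagger_{x\sigma}a_{y\sigma'}\Big[\sum_z(V^N_{xz}-V^N_{yz})\rho_z+\tfrac12(V^N_{xx}+V^N_{yy})-V^N_{xy}\Big]. \tag{5}$$
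Since $V$ has bounded variation and $\chi$ is Lipschitz,
$$\sum_z|V^N_{xz}-V^N_{yz}|\le C|x-y| \tag{6}$$
uniformly in $N$. The differences in (6) converge in $\ell^1$ as $N\to\infty$. Hence the commutator (5) has norm at most $C|x-y|$ and converges in norm.

It follows that the interaction drops out of any *fixed* time interval as $V_0\to0$, also during a pulse. Indeed, a gauge transformation turns $\mathcal F$ into phases of the hopping, so the one-particle propagator over such an interval decays exponentially in space. Duhamel's formula and (6) then give an error $O(V_0)$ for each bilinear, uniformly in $N$. Time evolutions preserve products and norms. Therefore the convergence extends to all observables and is uniform on compact sets of them.

## 3 Localized orbitals and resonances

We use the localization theorem for the chain [3,4]. Almost surely $h$ has an orthonormal basis of real eigenfunctions $\phi_\alpha$ with simple eigenvalues $\epsilon_\alpha$, and for some $c>0$
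$$\Gamma(x,y)=\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|\le1,\qquad \mathbb E\,\Gamma(x,y)\le Ce^{-2c|x-y|}.$$
Write $\langle x\rangle=1+|x|$. Then $Z=1+\sum_{xy}\langle x\rangle^{-2}e^{c|x-y|}\Gamma(x,y)$ has a finite mean. Let $x_\alpha$ be the leftmost maximum of $|\phi_\alpha|$, and label the orbitals measurably. Since $\phi_\alpha(y)^2\le\Gamma(x_\alpha,y)\le1$, we have for every $0<\delta\le1/2$
$$|\phi_\alpha(y)|\le(Z\langle x_\alpha\rangle^2)^\delta e^{-\delta c|y-x_\alpha|},\qquad \#\{\alpha:x_\alpha=x\}\le C_\delta(Z\langle x\rangle^2)^{2\delta}. \tag{7}$$
The second bound follows from the first, because $|\phi_\alpha(x_\alpha)|\ge1/\|\phi_\alpha\|_1$ and $\sum_\alpha\phi_\alpha(x)^2=1$.

The current of band $\sigma$ through the bond $(0,1)$ is
$$\mathcal J_\sigma=J_\sigma\sum_{\alpha\ne\beta}j_{\alpha\beta}\,a^\dagger_{\alpha\sigma}a_{\beta\sigma},\qquad j_{\alpha\beta}=i\big[\phi_\alpha(1)\phi_\beta(0)-\phi_\alpha(0)\phi_\beta(1)\big]. \tag{8}$$
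Put $L_\alpha=\sum_x\langle x\rangle|\phi_\alpha(x)|$. Taking $\delta$ small in (7) gives
$$\mathbb E\sum_{\alpha\beta}|j_{\alpha\beta}|(L_\alpha L_\beta)^p<\infty\qquad\text{for every }p\ge0. \tag{9}$$
This bound justifies the passages to the limit under $\mathbb E\sum_{\alpha\beta}$ below.

Accidental resonances must be excluded. Linear combinations of Anderson eigenvalues were studied in Refs. [5,6], and their connection with the independence of squared eigenfunctions is familiar from Ref. [7]. We need the following two facts for the infinite chain. Fix nonzero real numbers $c_1,\dots,c_m$.

*(a) Almost surely, $\sum_kc_k\phi_k^2\not\equiv0$ for any $m$ distinct orbitals.*

*(b) For any $m$ distinct labels, $\nu=\sum_kc_k\epsilon_k$ has an absolutely continuous distribution.*

To prove (a), suppose that the sum vanishes identically, and define
$$\Sigma_p(x)=\sum_kc_k\epsilon_k^p\phi_k(x)^2,\qquad T_p(x)=\sum_kc_k\epsilon_k^p\phi_k(x)\phi_k(x+1).$$
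The eigenvalue equation gives $T_p(x)+T_p(x-1)=w_x\Sigma_p(x)-\Sigma_{p+1}(x)$. If $\Sigma_0,\dots,\Sigma_{m-1}$ all vanished for large $x$, Vandermonde's determinant would force the $\phi_k$ to vanish there, which is impossible. So for some $p$ the sum $\Sigma_p$ vanishes for all large $x$ while $\Sigma_{p+1}$ does not. Consequently $T_p(x)\ne0$ at infinitely many $x>0$.

At such a site, taken large, regard $\Sigma_p(x+1)=0$ as an equation for $w_x$ by means of the recursion for $\phi_k(x+1)$. Its quadratic coefficient is $\Sigma_p(x)=0$ and its slope is $2T_p(x)\neq0$. Thus $w_x$ is a rational function of $w_1,\dots,w_{x-1}$ and of the $3m$ numbers $\epsilon_k,\phi_k(0),\phi_k(1)$. Choose $3m+1$ such sites, the last being $n$. Then $(w_1,\dots,w_n)$ lies in the image of a rational map of $n-1$ variables, which is a null set. There are countably many choices of $p$ and of the sites, so (a) follows.

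To prove (b), fix a site $x$ and all $w_y$ with $y\ne x$. Consider the tuples $(w_x,\phi_1,\dots,\phi_m)$ of a site energy and normalized eigenfunctions with $\sum_kc_k\phi_k(x)^2\ne0$. They form a subset of the separable space $\mathbb R\times(\ell^2)^m$. Any two of them satisfy
$$(\epsilon_k-\epsilon_k')\langle\phi_k,\phi_k'\rangle=(w_x-w_x')\phi_k(x)\phi'_k(x).$$
Each tuple therefore has a neighbourhood in which $|w_x-w_x'|\le C|\nu-\nu'|$, and countably many neighbourhoods cover the set. Hence the values of $w_x$ that put $\nu$ into a given null set form a null set. Fubini's theorem, a union over $x$, and (a) complete the proof.

## 4 Weakly interacting carriers

Keeping only the density–density terms in the basis of localized orbitals is a known approximation in the theory of many-body localization [8,9]. For finite-range interactions on a chain, a general comparison with the *free* dynamics is available for $t\ll V_0^{-1/2}$ [10]. We show that the density–density approximation becomes exact on the scale $t\sim1/V_0$ for the interaction (4). The method is time averaging, as in the weak coupling limit of Davies [11].

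A mode $k=(\gamma,\sigma)$ has the energy $E_k=E^0_\sigma+J_\sigma\epsilon_\gamma$. We write $m_k=n_k-\frac12$. Let $G_t$ and $F_t$ be the field-free Heisenberg evolutions with and without the interaction.

Every observable is a norm limit of combinations of monomials, in which each mode contributes one factor $1$, $n_k$, $a_k^\dagger$ or $a_k$. To these factors we assign the transfers $\mu_k=0,0,1,-1$, with $\sum_k\mu_k=0$. Under $F_t$ a monomial oscillates at the frequency $\sum_k\mu_kE_k$. Orbits of $F_t$ therefore have compact closure, and the contraction
$$\mathcal M_\nu B=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\nu t}F_tB\,dt$$
exists, with uniform convergence on compact sets.

For unequal masses $J^e\mu_{\gamma c}=J^h\mu_{\gamma v}$ forces both transfers to vanish. By (b), almost surely only the monomials without transfers have zero frequency. Up to a constant, this gives
$$\mathcal M_0H_C=\frac12\sum_{k\ne l}U^N_{kl}m_km_l,\qquad U^N_{\alpha\sigma,\gamma\sigma'}=D^N_{\alpha\gamma}-\delta_{\sigma\sigma'}K^N_{\alpha\gamma}, \tag{10}$$
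with the Hartree and exchange integrals
$$D^N_{\alpha\gamma}=\sum_{xy}\phi_\alpha(x)^2V^N_{xy}\phi_\gamma(y)^2,\qquad K^N_{\alpha\gamma}=\sum_{xy}\phi_\alpha(x)\phi_\gamma(x)V^N_{xy}\phi_\alpha(y)\phi_\gamma(y).$$
We drop the index $N$ when $V^N_{xy}$ is replaced by $V(x-y)$. For a given pair $\alpha,\beta$ we abbreviate
$$\omega=\epsilon_\alpha-\epsilon_\beta,\quad g=\phi_\alpha^2-\phi_\beta^2,\quad d_\gamma=D_{\alpha\gamma}-D_{\beta\gamma},\quad \eta_\gamma=K_{\alpha\gamma}-K_{\beta\gamma},\quad\Delta=d_\alpha-d_\beta.$$

Take $A=a^\dagger_ka_l$, with $k$ on orbital $\alpha$ and $l$ on orbital $\beta$. As $N\to\infty$, its evolution under (10) tends to
$$S_uA=Ae^{iu\Theta},\qquad\Theta=\sum_{j\ne k,l}f_jm_j,\qquad f_j=U_{kj}-U_{lj}. \tag{11}$$
To see this, use $\sum_xg(x)=0$, (6) and $\Gamma\le1$ to obtain
$$\sum_\gamma|d_\gamma|\le\sum_y\Big|\sum_xg(x)V(x-y)\Big|\le C(L_\alpha+L_\beta),\qquad\sum_\gamma|K_{\alpha\gamma}|\le CL_\alpha^2. \tag{12}$$
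The same estimates applied to $V^N-V$ give $\Theta^N\to\Theta$ in norm, by dominated convergence. Thus $S_u$ extends to a strongly continuous group of automorphisms, which commutes with $F_t$.

We now prove that almost surely, for every observable $B$ and every $s_0<\infty$,
$$\sup_{t\ge0,\ V_0t\le s_0}\|G_tB-F_tS_{V_0t}B\|\to0\qquad(V_0\to0,\ N\to\infty). \tag{13}$$
It suffices to treat $B=A$. Put $\nu=E_k-E_l$ and $R^N_u=i[H_C,S_uA]-\partial_uS_uA$. Duhamel's formula reads
$$G_tA-F_tS_{V_0t}A=V_0\int_0^te^{i\nu(t-t')}G_{t'}R^N_{V_0(t-t')}\,dt'. \tag{14}$$

The remainder has a limit as $N\to\infty$. The potential of the neutral distribution $g$ is $O(\langle y\rangle^{-2})$. For a mode $j$ on orbital $\gamma$, (6) and (7) therefore give
$$|f_j|\le C\langle x_\gamma\rangle^{4\delta-2},\qquad\|[H_C,n_j]\|\le C\langle x_\gamma\rangle^{4\delta},$$
where $C$ depends on the sample, on $\delta$ and on $\alpha,\beta$, but not on $N$. For $\delta<1/12$ the product is summable over $j$, by the counting bound in (7). Hence $[H_C,\Theta]$ converges in norm, as does $[H_C,A]$. Since
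$$[H_C,e^{iu\Theta}]=i\int_0^ue^{iu'\Theta}[H_C,\Theta]e^{i(u-u')\Theta}du',$$
the remainder $R^N_u$ tends to a continuous function $R_u$, uniformly for $0\le u\le s_0$. Moreover $S_uA$ has the sharp frequency $\nu$. By (10), $\mathcal M_\nu R^N_u=iA(\Theta^N-\Theta)e^{iu\Theta}$, and so $\mathcal M_\nu R_u=0$.

Divide the integral (14) into intervals of fixed length $T$. The last, incomplete interval contributes $O(V_0T)$. In each of the others, factor out the isometry $G_{t'}$ at its left end. Then freeze $u$, replace $R^N_u$ by $R_u$, and replace the remaining evolution by the free one. By Section 2 the errors in the integrand tend to zero uniformly. The upper limit of the norm of (14) is thus at most
$$s_0\sup_{u\le s_0}\Big\|\frac1T\int_0^Te^{-i\nu t}F_tR_u\,dt\Big\|.$$
This tends to zero as $T\to\infty$, which proves (13).

## 5 Echo times

The current echo at $2\tau$ was first proposed for voltage pulses [12], and calculations for interacting electrons found it weakened but still present [13]. More recently a current echo has been related to weak localization [14]. The optical scheme goes back to Ref. [15], and Ref. [2] estimated the Coulomb relaxation rate of the populations. We know of no earlier controlled result for the interacting infinite wire.

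Fix $\kappa>0$ and $\theta\in\mathbb R$, and observe the current at $t=(1+\kappa)\tau+\theta$. Let
$$\tau\to\infty,\qquad N\to\infty,\qquad V_0\tau\to s\in[0,\infty),$$
with no relation imposed between $N$ and $\tau$. *Then $\mathbb E\langle\mathcal J_\sigma\rangle_t$ tends to a limit $\mathcal E_\sigma(\kappa,s,\theta)$, which is continuous in $s$ and vanishes unless $\kappa$ is one of the values (2).* The case $s=0$ contains the noninteracting wire.

Let $\pi_1$ and $\pi_2$ be the noninteracting Heisenberg evolutions through the two pulses, with the free evolution over $t_0$ removed on either side. They are linear substitutions $a_k\to\sum_lu_{kl}a_l$. The first one produces a Slater determinant, whose one-particle projector we call $P$.

The exact evolution is a product of four maps, two for the pulses and two for the field-free intervals. We replace them one after another, using Section 2 and (13). Each acts on a fixed compact set, because the free orbit of a compact set has compact closure. Hence, almost surely,
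$$\langle\mathcal J_\sigma\rangle_t=\big\langle S_sF_\tau\pi_2F_{t-\tau}S_{\kappa s}\mathcal J_\sigma\big\rangle_P+o(1).$$
Both sides are bounded, so this also holds after averaging.

Insert (8) and, from now on, put $A=a^\dagger_{\alpha\sigma}a_{\beta\sigma}$. Approximate $\pi_2S_{\kappa s}A$ in norm by its normalized partial trace onto finitely many orbitals. The error is independent of $\tau$ and tends to zero under the average by dominated convergence. Each monomial then depends on $\tau$ only through $e^{i\Lambda\tau}$, where
$$\Lambda=\kappa J_\sigma\omega+\sum_k\mu_kE_k.$$
If some $\epsilon_\gamma$ has a nonzero coefficient in $\Lambda$, the average of this term tends to zero by (b) and the Riemann–Lebesgue lemma.

Otherwise all transfers outside $\alpha,\beta$ vanish, and
$$\kappa=r\mu_{\alpha\bar\sigma}-\mu_{\alpha\sigma}=\mu_{\beta\sigma}-r\mu_{\beta\bar\sigma}.$$
Together with $\sum_k\mu_k=0$ this makes the transfers at $\beta$ opposite to those at $\alpha$. The constants $E^0_\sigma$ then cancel and $\Lambda=0$. The solutions with $\kappa>0$ are the following.

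| $(\mu_{\alpha\sigma},\mu_{\alpha\bar\sigma})$ | $\kappa$ | moved between the two orbitals |
|---|---|---|
| $(0,1)$ | $r$ | a carrier of the other band |
| $(-1,0)$ | $1$ | a carrier of the same band |
| $(-1,1)$ | $1+r$ | an exciton |
| $(-1,-1)$ if $r<1$; $(1,1)$ if $r>1$ | $\lvert1-r\rvert$ | one electron of each band |

This proves (2). The limit is
$$\mathcal E_\sigma=J_\sigma\,\mathbb E\sum_{\alpha\ne\beta}j_{\alpha\beta}e^{iJ_\sigma\omega\theta}\big\langle S_s\,\mathcal M_{-\kappa J_\sigma\omega}\,\pi_2S_{\kappa s}A\big\rangle_P, \tag{15}$$
and it is continuous in $s$ by (9). In particular, every echo of the noninteracting wire survives, at an unshifted time, for $V_0\tau$ below a positive constant.

## 6 Coherent control and dephasing

As in Ref. [1], let the second pulse be a full-gap pulse. The first pulse is arbitrary, and may be the combination of full-gap and half-gap light used there. *Then only the echo (1) remains. It is given by (16) below, and it tends to zero as $s\to\infty$, uniformly in $\theta$.*

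A full-gap pulse commutes with $h$. It rotates the two bands within each orbital $\gamma$, with an amplitude $b_\gamma$ for the transition $\bar\sigma\to\sigma$, and it conserves the charges $Q_\gamma=m_{\gamma c}+m_{\gamma v}$. Since $A$ raises $Q_\alpha$ by one and $\kappa>0$, only the first line of the table is allowed.

The operator $A$ acts on states with $m_{\alpha\sigma}=-\frac12$ and $m_{\beta\sigma}=\frac12$. Therefore (11) can be written as
$$S_uA=A\,e^{iu\Phi}\prod_{\gamma\ne\alpha,\beta}e^{-iu\eta_\gamma m_{\gamma\sigma}},\qquad\Phi=\sum_\gamma d_\gamma Q_\gamma+\frac\Delta2.$$
The pulse leaves $\Phi$ unchanged. Each exchange factor is an affine function of $m_{\gamma\sigma}$, and the part of $\pi_2m_{\gamma\sigma}$ without transfers is $(1-|b_\gamma|^2)m_{\gamma\sigma}+|b_\gamma|^2m_{\gamma\bar\sigma}$. Applying $S_s$ to the resonant term, we find
$$\mathcal E_\sigma(r,s,\theta)=J_\sigma\,\mathbb E\sum_{\alpha\ne\beta}j_{\alpha\beta}\,\bar b_\alpha b_\beta\,e^{iJ_\sigma\omega\theta}\Big\langle a^\dagger_{\alpha\bar\sigma}a_{\beta\bar\sigma}\,e^{i(1+r)s\Phi}\prod_{\gamma\ne\alpha,\beta}Y_\gamma\Big\rangle_P, \tag{16}$$
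$$Y_\gamma=(1-|b_\gamma|^2)\,e^{-is\eta_\gamma(rm_{\gamma\sigma}+m_{\gamma\bar\sigma})}+|b_\gamma|^2e^{-i(1+r)s\eta_\gamma m_{\gamma\bar\sigma}}.$$
For $s=0$ and an instantaneous second pulse this equals $-r^{-1}|b|^2I_{\bar\sigma}(-\theta/r)$, where $I_{\bar\sigma}(t)=\mathbb E\langle F_t\mathcal J_{\bar\sigma}\rangle_P$. This is the known echo, a mirror image of the current injected into the other band. For $s>0$ the Hartree phases of the two intervals add, whatever the shape of the second pulse.

We turn to the decay, whose mechanism resembles the dipolar decay of spin echoes [16]. Each $Y_\gamma$ is a convex combination of two exponentials. Up to a phase, the expectation in (16) is therefore an average of terms $\langle a^\dagger_ka_l\hat W\rangle_P$. Here $\hat W$ is the second quantization of the diagonal unitary $W=e^{is\lambda}$, and
$$\lambda_{\gamma\sigma'}=(1+r)d_\gamma+O(|\eta_\gamma|)$$
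uniformly in the choice of the exponentials.

For any unitary $W$ with $W-1$ of trace class, the overlap of Slater determinants is $\langle\hat W\rangle_P=\det(PWP)$, taken on the range of $P$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, this gives
$$|\langle\hat W\rangle_P|^2=\det\big(1-PW^\dagger(1-P)WP\big)\le e^{-\|(1-P)WP\|_2^2}.$$
By polarization, $a^\dagger_ka_l$ is an average, with phases, of four operators $1-2a^\dagger(\psi)a(\psi)$ with $\|\psi\|=1$. These are second quantized reflections, and a reflection differs from the identity by 2 in Hilbert–Schmidt norm. Hence
$$|\langle a^\dagger_ka_l\hat W\rangle_P|\le e^{-\frac12(\sqrt\Xi-2)_+^2},\qquad\Xi=\|(1-P)WP\|_2^2=\frac12\sum_{jj'}|P_{jj'}|^2\big|e^{is\lambda_j}-e^{is\lambda_{j'}}\big|^2. \tag{17}$$
The last equality uses $\mathrm{Tr}(P-WPW^\dagger)=0$, which makes the two off-diagonal blocks of $W$ equal in norm.

If almost surely $P$ does not connect different orbitals, then (16) vanishes identically. Suppose the contrary. Call a pair $\gamma\ne\gamma'$ *good at the site $R$* if

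- both orbitals are bounded by $Me^{-|y-R|/M}$;
- some element of $P$ between them has modulus at least $1/M$;
- the lowest nonzero moment $g'_n$ of $g'=\phi_\gamma^2-\phi_{\gamma'}^2$ about $R$ has order $n$ and modulus at least $1/M$.

By (a), $g'\not\equiv0$, and a nonzero exponentially decaying sequence has a nonzero moment. So for some fixed integers $M$ and $n\ge1$, a good pair exists at the origin with positive probability. The projector $P$ is covariant under translations, and a pair can be good at only boundedly many sites. By the ergodic theorem, the interval $[R_0,2R_0]$ contains at least $cR_0$ good pairs for all large $R_0$.

Let $g_m$, $m\ge1$, be the lowest nonzero moment of $g$, and put $p=m+n+1$. Taylor expansion of $V$ gives, uniformly over the pairs good at $R$,
$$d_\gamma-d_{\gamma'}=\sum_{xy}g(x)V(y-x)g'(y)=(-1)^n\binom{m+n}{n}\frac{g_mg'_n}{R^{p}}+O(R^{-p-1}).$$
The exchange terms $\eta_\gamma,\eta_{\gamma'}$ are exponentially small in $R$. Choose $R_0=C_1s^{1/p}$ with $C_1$ large. For large $s$, every good pair in $[R_0,2R_0]$ then has $c\le s|\lambda_j-\lambda_{j'}|\le1$, and so $\Xi\ge cs^{1/p}$.

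By (17), the expectation in (16) is at most $\exp(-cs^{1/p})$ for large $s$, with constants that depend on the sample and on $\alpha,\beta$. The exponent is $1/3$ when both leading moments are dipoles. Dominated convergence gives $\sup_\theta|\mathcal E_\sigma(r,s,\theta)|\to0$. Together with the continuity at $s=0$, this shows that the dephasing time is of order $1/V_0$.

## 7 Coulomb-induced echoes

Let $r\ne\frac12,2$, so that the four values (2) are distinct. *The echoes at $\kappa=1+r$ and $\kappa=|1-r|$ vanish at $s=0$ for all pulses, but are nonzero for suitable pulses and small $s>0$.*

The first part is immediate. At $s=0$ the operator $\pi_2A$ in (15) is bilinear, whereas the last two lines of the table need four transfers. For the second part, expand $S_{\kappa s}A=A+i\kappa sA\Theta+O(s^2\|\Theta\|^2)$. By (9) and (12),
$$\partial_s\mathcal E_\sigma\big|_{s=0}=i\kappa J_\sigma\,\mathbb E\sum_{\alpha\ne\beta}j_{\alpha\beta}e^{iJ_\sigma\omega\theta}\big\langle\mathcal M_{-\kappa J_\sigma\omega}\,\pi_2(A\Theta)\big\rangle_P. \tag{18}$$

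Take as second pulse the kick $u=e^{-iqX}$. It does not mix the bands, so only the part $\sum_\gamma d_\gamma m_{\gamma\bar\sigma}$ of $\Theta$ contributes. Write $B^\sigma_+=a^\dagger_{\alpha\sigma}a_{\beta\sigma}$, $B^\sigma_-=(B^\sigma_+)^\dagger$ and $z=\langle\phi_\alpha,X\phi_\beta\rangle$, and let $d$ be the diagonal operator with entries $d_\gamma$. For the transfers $(\mu,\mu')$ of the table, the expectation in (18) is $\xi_\mu\zeta_{\mu'}\langle B^\sigma_\mu B^{\bar\sigma}_{\mu'}\rangle_P$. To leading order in $q$,
$$\xi_+=\bar u_{\alpha\alpha}u_{\beta\beta}\simeq1,\qquad\xi_-=|u_{\alpha\beta}|^2\simeq q^2z^2,\qquad\zeta_+=\bar\zeta_-=(u^\dagger du)_{\alpha\beta}\simeq-iqz\Delta.$$

For the exciton echo, let the first pulse be an instantaneous full-gap $\pi/2$ pulse. Each orbital then holds one electron in an equal superposition of the bands, and
$$\langle B^\sigma_-B^{\bar\sigma}_+\rangle_P=-\langle a^\dagger_{\alpha\bar\sigma}a_{\alpha\sigma}\rangle_P\langle a^\dagger_{\beta\sigma}a_{\beta\bar\sigma}\rangle_P=-\tfrac14.$$

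For the pair echo, apply the $\pi/2$ pulse at time $-t_1$ and follow it by a kick $q_1$ at time zero. Just before the kick, orbital $\gamma$ has a $2\times2$ projector $P'_\gamma$, whose interband phase has advanced by $(E_{\gamma c}-E_{\gamma v})t_1$. After the kick, the block of $P$ between the two orbitals is $P_{\beta\alpha}\simeq-iq_1z(P'_\alpha-P'_\beta)$. Wick's theorem gives
$$\langle B^\sigma_+B^{\bar\sigma}_+\rangle_P=\det P_{\beta\alpha}\simeq q_1^2z^2y^2,\qquad y=\sin\big[(J^e+J^h)\omega t_1/2\big].$$
The expectation of $B^\sigma_-B^{\bar\sigma}_-$ is the complex conjugate.

These expansions may be taken under the average, by (9), (12) and $\|(e^{iqX}-1)\phi_\alpha\|\le|q|L_\alpha$. Their leading terms are symmetric in $\alpha,\beta$ while $j_{\alpha\beta}$ is antisymmetric, so $e^{iJ_\sigma\omega\theta}$ may be replaced by $i\sin(J_\sigma\omega\theta)$. Next insert $\sum_x\phi_\alpha(x)^2=1$ and translate the sample by $x$. This replaces $j_{\alpha\beta}$ by $\phi_\alpha(0)^2$ times its sum over all bonds, and that sum is $\langle\phi_\alpha,i[h,X]\phi_\beta\rangle=i\omega z$. To leading order in the kicks we obtain
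$$\partial_s\mathcal E_\sigma\big|_{s=0}\simeq\kappa J_\sigma\,\mathbb E\sum_{\alpha\ne\beta}\phi_\alpha(0)^2\,\Delta\,\omega\sin(J_\sigma\omega\theta)\times\begin{cases}\frac14q^3z^4,&\kappa=1+r,\\[2pt] q^3q_1^2z^6y^2,&\kappa=1-r,\\[2pt] -qq_1^2z^4y^2,&\kappa=r-1.\end{cases} \tag{19}$$

No cancellation can occur in (19) for small $\theta\neq0$ and small $t_1>0$. Because $h$ is bounded, $\omega\sin(J_\sigma\omega\theta)$ has a fixed sign and $y\ne0$. Furthermore
$$\Delta=\sum_{xx'}g(x)V(x-x')g(x')>0,$$
since $V(x)=\int_0^\infty e^{-v(|x|+a_0)}dv$ is strictly positive definite and $g\not\equiv0$ by (a). Finally, for every $\alpha$ there is a $\beta\neq\alpha$ with $z\ne0$, because no orbital is confined to one site. Hence (19) is nonzero, and both echoes occur for sufficiently weak nonzero kicks. Their amplitudes grow linearly in $V_0\tau$ at first.

As an example take $J^h/J^e=1/3$. The echoes (1) lie at $4\tau/3$ and $4\tau$. The Coulomb-induced echoes lie at $5\tau/3$ and $7\tau/3$ for the electrons, and at $3\tau$ and $5\tau$ for the holes. By Section 6 they require a second pulse with an intraband component.

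All of these results concern the limit of Section 5. We have not obtained a rate of convergence, nor a statement for delays with $V_0\tau\to\infty$. Equal masses are excluded because the pair transfer is then itself resonant and (10) acquires off-diagonal terms. That case remains open.

## References

1. I. Varga, C. Schlichenmaier, T. Meier, K. Maschke, P. Thomas and S.W. Koch, arXiv:cond-mat/0111452.
2. C. Schlichenmaier, I. Varga, T. Meier, P. Thomas and S.W. Koch, *Phys. Rev.* B **65**, 085306 (2002).
3. H. Kunz and B. Souillard, *Commun. Math. Phys.* **78**, 201 (1980).
4. M. Aizenman and S. Warzel, *Random Operators* (AMS, Providence, 2015).
5. S. Fishman, Y. Krivolapov and A. Soffer, arXiv:0809.0121.
6. F. Klopp, *Commun. Math. Phys.* **303**, 233 (2011).
7. Y. Privat and M. Sigalotti, *ESAIM Control Optim. Calc. Var.* **16**, 794 (2010).
8. M. Serbyn, Z. Papić and D.A. Abanin, *Phys. Rev. Lett.* **110**, 260601 (2013).
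9. G. De Tomasi, F. Pollmann and M. Heyl, arXiv:1810.04178.
10. J. Acuña Flores, J. Henheik, M. Lemm and D. Toniolo, arXiv:2611.27707.
11. E.B. Davies, *Commun. Math. Phys.* **39**, 91 (1974).
12. W. Niggemeier, G. von Plessen, S. Sauter and P. Thomas, *Phys. Rev. Lett.* **71**, 770 (1993).
13. S. Sauter-Fischer, E. Runge and R. Zimmermann, *Phys. Rev.* B **57**, 4299 (1998).
14. Z.-L. Li, X.-H. Li and Y. Wan, arXiv:2404.16867.
15. J. Stippler et al., *phys. stat. sol.* (b) **221**, 379 (2000).
16. J.R. Klauder and P.W. Anderson, *Phys. Rev.* **125**, 912 (1962).
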